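\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\Cpl}{\mathsf{C}}
\DeclareMathOperator{\Bor}{Bor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Duality for coupling capacities on the whole bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skalski, Todorov and Turowska attached three capacities $\alpha\le\beta\le\gamma$ to a positive contraction in the bidual of the tensor product of two C*-algebras with states. They proved that $\alpha=\beta$ on the tensor product itself and asked whether this holds on the whole bidual. We show that it does, for any finite number of factors and any C*-norm. The duality extends to unbounded operators, the dual problem has a solution in the extended positive cone, and we find the optimal rate of approximation by bounded potentials. For Borel operators the potentials can be chosen Borel, which gives non-commutative versions of Kellerer's duality theorem and of Arveson's Null Set Theorem. Finally, for two tracial states we show that $\gamma$ is the supremum of $\alpha$ over local scalings.
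\end{abstract}

\maketitle

\section{Introduction}\label{s_intro}

The Monge-Kantorovich duality computes the largest integral of a function against a coupling of two probability measures as the least price of two functions of one variable, called potentials, whose sum dominates it. For continuous functions on compact spaces it follows from the Hahn-Banach Theorem. Its validity for Borel functions is a deeper theorem of Kellerer \cite{kel}. It is closely related to Arveson's Null Set Theorem \cite{arv}, and to the quantitative form of that theorem found by Haydon and Shulman \cite{hs}.

Skalski, Todorov and Turowska \cite{stt} placed these questions in the setting of unital C*-algebras $\cl A$ and $\cl B$ with given states. To a positive contraction $T\in(\cl A\otimes\cl B)^{**}$ they attached the value $\alpha(T)$ of the transport problem, the value $\beta(T)$ of its dual, and the value $\gamma(T)$ of the dual problem restricted to projections. Their main result \cite[Theorem 2.6]{stt} states that $\alpha\le\beta\le\gamma$, and that $\alpha(T)=\beta(T)$ for $T\in\cl A\otimes\cl B$. They also obtained equality for lower semicontinuous $T$ over abelian algebras, and left the general case open \cite[Remark 2.7]{stt}. The other results on quantum couplings closest to ours concern type I factors. They include the quantum Strassen theorems \cite{zyyy,fgz} and the Kantorovich dualities of \cite{cgp,bptv}; in \cite{cgp}, optimal unbounded potentials are constructed for a quadratic cost.

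The purpose of this paper is to establish the duality in full. We prove that
\[
\alpha(T)=\beta(T)\quad\text{for every positive element $T$ of the bidual},
\]
for any finite number of C*-algebras and any C*-norm (Theorem \ref{th_dual}). Restricting the oscillation of the potentials to be at most $R$ raises the dual value by at most $(2R-1+2\sqrt{R^2-R+1})^{-1}$, and this bound is optimal for every $R$. Once unbounded potentials are admitted the dual infimum is a minimum, and $T$ may be unbounded too (Theorem \ref{th_att}).

Elements of the bidual need not be measurable in any sense, so these statements do not yet contain Kellerer's theorem. We therefore show that a Borel operator has nearly optimal potentials that are lower semicontinuous, and optimal potentials that are Borel (Theorem \ref{th_borel}). No separability is assumed.

It remains to account for $\gamma$, which can be strictly larger than $\beta$ \cite[Remark 2.9]{stt}. We show that $\alpha$ and $\gamma$ always have the same zeros (Corollary \ref{c_null}). For two tracial states we prove that $\gamma(E)$, for a projection $E$, is the supremum of the values of $\alpha$ on the range projections of the operators $(g\otimes h)E$ with $g$ and $h$ invertible (Theorem \ref{th_gamma}). This formula characterises traces; we give no formula for the non-zero values of $\gamma$ for other states. For abelian algebras it becomes the Haydon-Shulman identity $\alpha=\gamma$ in the bidual. For matrix algebras it is a form of the operator scaling theorem of Gurvits \cite{gur}, in the version for non-commutative rank due to Franks, Soma and Goemans \cite{fsg}.

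Several ideas come from elsewhere. The correction of marginals in Lemma \ref{l_round} follows a lemma of Datta and Renner \cite{dr}, as sharpened for matrices by Regula, Lami and Datta \cite{rld} by means of geometric means and a tightened gentle measurement lemma. We replace the geometric mean by Sakai's Radon-Nikodym derivative. The use of Choquet's theorem in transport duality goes back to \cite{kel}; see also \cite{hs,bls}. The classical arguments use lattice operations on functions, and in their place we use a Hilbertian penalty and operator monotone truncations, the latter as in Pedersen's up-down theorem \cite{ped}. The fixed point equation in Section \ref{s_gamma} is of the kind satisfied by operator-valued semicircular elements \cite{hrs}, which was related to non-commutative rank in \cite{hms}.

The paper is organised as follows. Section \ref{s_dual} contains the duality theorem, the existence of optimal potentials and the null set theorem. Section \ref{s_borel} treats Borel operators and Section \ref{s_gamma} treats $\gamma$. In Section \ref{s_matrix} we use matrix algebras to show that the results are sharp.

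\smallskip

We now fix notation. All C*-algebras are unital. We write $\cl A_h$, $\cl A_+$ and $S(\cl A)$ for the hermitian part, the positive cone and the state space of $\cl A$, and identify a functional on $\cl A$ with its normal extension to $\cl A^{**}$. For $k>0$ and a positive operator $x$, set
\[
[x]_k=kx(k+x)^{-1}.
\]
The map $x\mapsto[x]_k$ is operator monotone, and it is subadditive on commuting operators. Moreover, $[x]_k$ increases with $k$, and
\[
0\le [x]_k\le k,\qquad 0\le x-[x]_k\le x^2/k,\qquad [[x]_k]_k=[x]_{k/2}.
\]
We use the minimax theorem \cite{fan} in the following form. If $X$ is a compact convex set, $Y$ is a convex set, and $F:X\times Y\to\bb R$ is affine in each variable and continuous in the first, then $\min_X\sup_YF=\sup_Y\min_XF$.

\section{Coupling capacities and the duality theorem}\label{s_dual}

In this section we show that a state with nearly correct marginals is close to a coupling, and deduce the duality from this.

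\subsection{Definitions}

Let $\cl A_1,\dots,\cl A_n$ be C*-algebras and let $\bphi=(\phi_1,\dots,\phi_n)$, where $\phi_i\in S(\cl A_i)$. Let $\cl C$ be the completion of the algebraic tensor product of the $\cl A_i$ in any C*-norm. We view the algebras $\cl M_i=\cl A_i^{**}$ as mutually commuting von Neumann subalgebras of $\cl M=\cl C^{**}$, and omit tensor factors equal to $1$. The marginals of $\sigma\in\cl C^*$ are its restrictions $\sigma_i$ to the $\cl A_i$, and we write $\bsig=(\sigma_1,\dots,\sigma_n)$. Let $\Cpl(\bphi)$ be the set of \emph{couplings}, that is, of states $\sigma$ with $\bsig=\bphi$.

\begin{definition}[\cite{stt}, for $n=2$ and the minimal norm]
For $T\in\cl M_+$, let
\begin{align*}
\alpha(T)=\alpha_{\bphi}(T)&=\sup\{\sigma(T):\sigma\in\Cpl(\bphi)\},\\
\beta(T)&=\inf\Big\{\sum_i\phi_i(a_i):a_i\in(\cl M_i)_+,\ T\le\sum_ia_i\Big\}.
\end{align*}
If $\|T\|\le1$, let $\gamma(T)$ be the infimum of $\sum_i\phi_i(p_i)$ over all projections $p_i\in\cl M_i$ with $T\le p_1\vee\dots\vee p_n$.
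\end{definition}

The last condition is equivalent to $Tp_1^\perp\cdots p_n^\perp=0$. Since $\bigvee_ip_i\le\sum_ip_i$, we have $\alpha\le\beta\le\gamma$ on positive contractions.

\begin{remark}\label{r_basic}
The following two observations are taken from \cite{stt}.

{\bf (i)} A positive functional $\tau$ with $\tau_i\le\phi_i$ for all $i$ is dominated by a coupling. Indeed, let $t=1-\tau(1)$. If $t=0$ then $\tau$ is a coupling, and otherwise $\tau+t^{1-n}\bigotimes_i(\phi_i-\tau_i)$ is one.

{\bf (ii)} If $a_i\in(\cl M_i)_h$, $\lambda\in\bb R$ and $\lambda+\sum_ia_i\ge0$, then there are real $\lambda_i$ with $\sum_i\lambda_i=\lambda$ and $a_i+\lambda_i\ge0$ for all $i$. Indeed, testing against product states gives $\lambda+\sum_i\min{\rm sp}(a_i)\ge0$.
\end{remark}

\subsection{Dependence on the marginals}

For tuples of states, let $d(\bphi,\bpsi)=\frac12\sum_i\|\phi_i-\psi_i\|$. Set
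\[
\theta(t)=\frac{t+\sqrt{4t-3t^2}}{2}\quad(0\le t\le1),\qquad\theta(t)=1\quad(t>1).
\]
The function $\theta$ is concave on $[0,1]$ and its derivative vanishes at $1$, so it is non-decreasing. For $R>0$, the substitution $t=\frac23(1-\cos u)$ turns $\theta(t)-Rt$ into $\frac{1-2R}{3}(1-\cos u)+\frac{1}{\sqrt3}\sin u$, where $0\le u\le\frac{2\pi}3$. It follows that
\begin{equation}\label{eq_delta}
\delta(R):=\max_{t\ge0}\,(\theta(t)-Rt)=\frac{1}{2R-1+2\sqrt{R^2-R+1}}.
\end{equation}
Thus $0<\delta(R)\le1$, and $\delta(R)\sim\frac1{4R}$ as $R\to\infty$.

Recall Sakai's Radon-Nikodym Theorem \cite[Theorem 1.24.3]{sak}: if $\phi\le\rho$ are normal positive functionals on a von Neumann algebra, then $\phi=\rho(h\,\cdot\,h)$ for some positive contraction $h$ in the algebra.

\begin{lemma}\label{l_round}
For every $\sigma\in S(\cl C)$ there exists $\sigma'\in\Cpl(\bphi)$ with $\frac12\|\sigma-\sigma'\|\le\theta(d(\bsig,\bphi))$.
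\end{lemma}

\begin{proof}
Let $\eps_i=\frac12\|\sigma_i-\phi_i\|$ and $\rho_i=\phi_i+(\sigma_i-\phi_i)_+$. Then $\rho_i$ dominates both $\phi_i$ and $\sigma_i$, and $\rho_i(1)=1+\eps_i$. Choose positive contractions $h_i\in\cl M_i$ with $\phi_i=\rho_i(h_i\cdot h_i)$. Put $h=h_1\cdots h_n$ and $\tau=\sigma(h\cdot h)$. For $x\in(\cl M_i)_+$, commutation gives $hxh\le h_ixh_i$, and hence
\[
\tau(x)\le\sigma_i(h_ixh_i)\le\rho_i(h_ixh_i)=\phi_i(x).
\]
By Remark \ref{r_basic} (i), there is a coupling $\sigma'\ge\tau$. Since $1-h^2\le\sum_i(1-h_i^2)$, we also have
\[
t:=\sigma(1-h^2)\le\sum_i\rho_i(1-h_i^2)=\sum_i\eps_i=d(\bsig,\bphi).
\]

Let $(\pi,\xi)$ be the GNS representation of $\sigma$ on $\cl M$, and let $\eta=\pi(h)\xi$. Then $\|\eta\|^2=1-t$ and $r:=\langle\eta,\xi\rangle=\sigma(h)\ge\sigma(h^2)=1-t$. The operator $D=\xi\xi^*-\eta\eta^*$ has rank at most two. Its possibly non-zero eigenvalues have sum $t$ and product $r^2-(1-t)\le0$. Thus at most one is positive, and the larger equals
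\[
\tfrac12\big(t+\sqrt{t^2+4(1-t-r^2)}\big)\le\tfrac12\big(t+\sqrt{t^2+4t(1-t)}\big)=\theta(t).
\]
For every positive contraction $S\in\cl M$ we obtain
\[
(\sigma-\sigma')(S)\le(\sigma-\tau)(S)={\rm Tr}(D\pi(S))\le\theta(t).
\]
The supremum of the left hand side over $S$ is $\frac12\|\sigma-\sigma'\|$.
\end{proof}

Two consequences are immediate. For a positive contraction $T\in\cl M$ and $\sigma\in S(\cl C)$, definition \eqref{eq_delta} gives
\begin{equation}\label{eq_pen}
\sigma(T)-R\,d(\bsig,\bphi)\le\alpha(T)+\delta(R).
\end{equation}
The second consequence should be compared with \cite[Proposition 2.13]{stt}, where continuity is proved for faithful states on finite dimensional algebras.

\begin{corollary}\label{c_cont}
For every positive contraction $T\in\cl M$ and all tuples of states $\bphi$ and $\bpsi$, we have $|\alpha_{\bphi}(T)-\alpha_{\bpsi}(T)|\le\theta(d(\bphi,\bpsi))$.
\end{corollary}

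\subsection{The duality theorem}

Let $\beta_R(T)$ be defined in the same way as $\beta(T)$, with the additional requirement that the spectrum of each $a_i$ have diameter at most $R$.

\begin{theorem}\label{th_dual}
For every $T\in\cl M_+$ we have $\alpha(T)=\beta(T)$. More precisely, if $\|T\|\le1$ and $R>0$, then
\[
\alpha(T)\le\beta_R(T)\le\alpha(T)+\delta(R).
\]
\end{theorem}

\begin{proof}
Let $X$ be the weak* compact convex set of tuples $(a_i)$ with $a_i\in\cl M_i$ and $0\le a_i\le R$. For such a tuple, the least $\lambda$ with $T\le\lambda+\sum_ia_i$ is $\sup_{\sigma\in S(\cl C)}\sigma(T-\sum_ia_i)$. By Remark \ref{r_basic} (ii), $\lambda$ can be distributed among the $a_i$ so that they remain positive. Conversely, every tuple admissible for $\beta_R$ is a scalar translate of an element of $X$. Hence, by the minimax theorem,
\begin{align}
\beta_R(T)&=\min_{(a_i)\in X}\ \sup_{\sigma\in S(\cl C)}\Big(\sigma(T)+\sum_i(\phi_i-\sigma_i)(a_i)\Big)\notag\\
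&=\sup_{\sigma\in S(\cl C)}\big(\sigma(T)-R\,d(\bsig,\bphi)\big).\label{eq_betaR}
\end{align}
If $\|T\|\le 1$, then \eqref{eq_pen} yields $\alpha(T)\le\beta(T)\le\beta_R(T)\le\alpha(T)+\delta(R)$. Letting $R\to\infty$ gives $\alpha(T)=\beta(T)$, and the restriction on the norm is removed by homogeneity.
\end{proof}

\subsection{Optimal potentials and null sets}

The infimum defining $\beta$ need not be attained, even for faithful traces (Example \ref{e_trace}). We therefore pass to Haagerup's extended positive part $\widehat{\cl M}_+$ \cite{haa}. It consists of the functions on the normal positive functionals, with values in $[0,\infty]$, that are pointwise limits of increasing sequences in $\cl M_+$. Sums and order are pointwise. It contains all positive self-adjoint operators affiliated with $\cl M$. We write $\sigma(T)$ for the value of $T\in\widehat{\cl M}_+$ at $\sigma$, and define $\alpha(T)$ as before.

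The next lemma is stated for subalgebras because it will be used again in Section \ref{s_borel}.

\begin{lemma}\label{l_limit}
Let $\cl N_i\subseteq\cl M_i$ be unital C*-subalgebras closed under limits of bounded monotone sequences. Let $(T_j)$ be an increasing sequence in $\cl M_+$ with limit $T\in\widehat{\cl M}_+$, and let $c<\infty$. Suppose that there are $a_i^j\in(\cl N_i)_+$ with
\[
T_j\le\sum_ia_i^j\quad\text{and}\quad\sum_i\phi_i(a_i^j)\le c+\frac1j,\qquad j\in\bb N.
\]
Then there are increasing sequences $(b_{i,k})_k$ in $(\cl N_i)_+$ whose limits $a_i$ satisfy $T\le\sum_ia_i$ and $\sum_i\phi_i(a_i)\le c$.
\end{lemma}

\begin{proof}
Let $\xi_i\in H_i$ be the GNS vector of $\phi_i$. The vectors $v_j=(2^{-k}[a_i^j]_k\,\xi_i)_{i,k}$ form a bounded sequence in $\bigoplus_{i\le n,\,k\in\bb N}H_i$. A weak cluster point of this sequence lies in the norm closure of $\conv\{v_l:l\ge j\}$ for every $j$. We may thus choose $w_j\in\conv\{v_l:l\ge j\}$ with $\|w_{j+1}-w_j\|\le8^{-j}$.

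Let $x_{i,k}^j\in(\cl N_i)_+$ be the convex combination of the elements $[a_i^l]_k$, $l\ge j$, with the coefficients used for $w_j$. For $l\ge j$ we have $[T_j]_k\le[\sum_ia_i^l]_k\le\sum_i[a_i^l]_k$. Consequently,
\begin{equation}\label{eq_x}
x_{i,k}^j\le x_{i,k+1}^j,\qquad[T_j]_k\le\sum_ix_{i,k}^j,\qquad\sum_i\phi_i(x_{i,k}^j)\le c+\frac1j.
\end{equation}
Set $r_i^j=\sum_{k\le j}|x_{i,k}^{j+1}-x_{i,k}^j|$. Since $\phi_i(|x|)\le\|x\xi_i\|$ for hermitian $x$, we have $\phi_i(r_i^j)\le2\cdot4^{-j}$. Define
\[
y_{i,k}^j=\sup_N\Big[x_{i,k}^j+\sum_{l=j}^Nr_i^l\Big]_k\in\cl N_i.
\]
For $j\ge k$ we have $x_{i,k}^{j+1}\le x_{i,k}^j+r_i^j$, and so $y_{i,k}^{j+1}\le y_{i,k}^j$. Let $b_{i,k}=\lim_jy_{i,k}^j\in(\cl N_i)_+$.

The first relation in \eqref{eq_x} shows that $b_{i,k}$ increases with $k$. The third gives
\[
\sum_i\phi_i(b_{i,k})\le\lim_{j\to\infty}\Big(c+\frac1j+2n\sum_{l\ge j}4^{-l}\Big)=c.
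\]
The second gives, for $j\ge m$,
\[
[T_m]_{k/2}\le[[T_j]_k]_k\le\sum_i[x_{i,k}^j]_k\le\sum_iy_{i,k}^j.
\]
Letting $j$, then $k$, and then $m$ tend to infinity, we obtain $T\le\sum_ia_i$.
\end{proof}

\begin{theorem}\label{th_att}
For every $T\in\widehat{\cl M}_+$,
\begin{equation}\label{eq_min}
\alpha(T)=\min\Big\{\sum_i\phi_i(a_i):a_i\in(\widehat{\cl M_i})_+,\ T\le\sum_ia_i\Big\}.
\end{equation}
\end{theorem}

\begin{proof}
Evaluating at couplings shows that $\alpha(T)\le\sum_i\phi_i(a_i)$ for every admissible tuple. If $\alpha(T)=\infty$, take $a_i=\infty\cdot1$. Otherwise, let $T_j\in\cl M_+$ increase to $T$. By Theorem \ref{th_dual}, $\beta(T_j)=\alpha(T_j)\le\alpha(T)$. Hence Lemma \ref{l_limit} applies with $\cl N_i=\cl M_i$ and $c=\alpha(T)$.
\end{proof}

\begin{corollary}\label{c_null}
Let $T\in\cl M$ be a positive contraction and let $s_i\in\cl M_i$ be the support projection of $\phi_i$. Then
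\[
\alpha(T)=0\iff\gamma(T)=0\iff Ts_1\cdots s_n=0.
\]
\end{corollary}

\begin{proof}
The implications from right to left are clear. Suppose that $\alpha(T)=0$, and let $a_i=\sup_kb_{i,k}$ attain the minimum in \eqref{eq_min}. Let $p_i$ be the supremum over $k$ of the range projections of the $b_{i,k}$. Since $\phi_i(b_{i,k})=0$, we have $\phi_i(p_i)=0$, that is, $s_i\le p_i^\perp$. Every state supported under $p_1^\perp\cdots p_n^\perp$ vanishes on all the $a_i$, and hence on $T$. Thus $Tp_1^\perp\cdots p_n^\perp=0$, and so $Ts_1\cdots s_n=0$.
\end{proof}

\begin{remark}
The proofs in this section use only that the $\cl M_i$ are commuting von Neumann subalgebras of a von Neumann algebra $\cl M$, and that every tuple of normal states on them has a normal coupling. In particular, the results hold for normal couplings on spatial tensor products of arbitrary von Neumann algebras.
\end{remark}

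\section{The Borel case}\label{s_borel}

In this section we show that the potentials inherit measurability from $T$.

For a C*-algebra $\cl A$, the smallest subset of $\cl A^{**}_h$ that contains $\cl A_h$ and is closed under limits of bounded monotone sequences is the hermitian part of a C*-algebra \cite[Section 4.5]{ped}. We denote this algebra by $\Bor(\cl A)$. For a compact metrisable space $X$, the algebra $\Bor(C(X))$ consists of the bounded Borel functions.

A subset of a compact Hausdorff space is called \emph{Suslin} if it is obtained from compact sets by the Suslin operation. Baire sets are Suslin, and Suslin sets are measurable for every Radon measure. We use Choquet's capacitability theorem \cite[Theorem III.28]{dm} in the following form. Let $c$ be an increasing real function on all subsets of a compact Hausdorff space, continuous along increasing sequences of sets and along decreasing sequences of compact sets. Then $c(E)=\sup\{c(L):L\subseteq E\text{ compact}\}$ for every Suslin set $E$.

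\begin{definition}\label{d_an}
Let $K=S(\cl C)$, with the weak* topology. A positive contraction $T\in\cl M$ is called \emph{analytic} if
\begin{itemize}
\item[(i)] the set $E_T=\{(\sigma,t)\in K\times[0,1]:t\le\sigma(T)\}$ is Suslin, and
\item[(ii)] $\int_K\omega(T)\,dm(\omega)=\sigma(T)$ for every Radon probability measure $m$ on $K$ with barycentre $\sigma$.
\end{itemize}
\end{definition}

Every positive contraction in $\Bor(\cl C)$ is analytic, because Baire measurability on $K$ and the identity in (ii) both pass to limits of bounded monotone sequences. A positive contraction that is the limit of a decreasing net in $\cl C_h$, such as a closed projection, is also analytic; in this case $E_T$ is compact.

\begin{lemma}\label{l_trunc}
Let $T\in\cl M_+$ and let $(x_N)$ be an increasing sequence in $\cl M_+$ such that $\sigma(T)\le\sup_N\sigma(x_N)$ for all $\sigma\in K$. Then $[T]_k\le\sup_N[x_N]_k$ for every $k>0$.
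\end{lemma}

\begin{proof}
We work in the universal representation. For a positive operator $x$ and a vector $\xi$,
\[
\langle[x]_k\xi,\xi\rangle=\min_\eta\big(\langle x\eta,\eta\rangle+k\|\xi-\eta\|^2\big),
\]
with the minimum attained at $k(k+x)^{-1}\xi$. Let $s=\sup_N\langle[x_N]_k\xi,\xi\rangle$, and let $\eta$ be a weak cluster point of the bounded sequence $\eta_N=k(k+x_N)^{-1}\xi$. For $M\le N$ we have $\langle x_M\eta_N,\eta_N\rangle+k\|\xi-\eta_N\|^2\le s$. By weak lower semicontinuity, the same holds with $\eta$ in place of $\eta_N$. Letting $M\to\infty$ gives $\langle T\eta,\eta\rangle+k\|\xi-\eta\|^2\le s$, and hence $\langle[T]_k\xi,\xi\rangle\le s$.
\end{proof}

We next construct a capacity. Let $V=\bigoplus_i(\cl A_i)_h$, with positive cone $V_+$, and fix $\kappa>0$. For $a=(a_i)\in V$, put
\[
\bar a=\sum_ia_i,\qquad\|a\|_2=\Big(\sum_i\phi_i(a_i^2)\Big)^{1/2},\qquad P(a)=\sum_i\phi_i(a_i)+\kappa\|a\|_2.
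\]
The functional $P$ is sublinear. Writing $|a|=(|a_i|)$, we have $P(|a|)\le(\sqrt n+\kappa)\|a\|_2$. A \emph{cover} of a set $E\subseteq K\times[0,1]$ is a countable family $(a^k)$ in $V_+$ such that $t\le\sum_k\sigma(\bar a^k)$ for all $(\sigma,t)\in E$. Its \emph{cost} is $\sum_kP(a^k)$. Let $c_\kappa(E)$ be the infimum of the costs of the covers of $E$; note that $c_\kappa(E)\le1+\kappa$.

\begin{lemma}\label{l_cap}
The increasing set function $c_\kappa$ is continuous along increasing sequences of sets and along decreasing sequences of compact sets.
\end{lemma}

\begin{proof}
Let $\eps>0$. Suppose that the compact sets $L_j$ decrease to $L$, and let $(a^k)$ be a cover of $L$. The set $\{(\sigma,t):t<\eps+\sum_k\sigma(\bar a^k)\}$ is open and contains $L$, so it contains some $L_j$. Adjoining $(\eps1,0,\dots,0)$ to the family gives a cover of $L_j$, at an additional cost of $(1+\kappa)\eps$. Hence $\inf_jc_\kappa(L_j)=c_\kappa(L)$.

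Now let $E_j$ increase to $E$, and put $c=\sup_jc_\kappa(E_j)$. For each $j$, choose a cover of $E_j$ of cost less than $c+\eps$. Split it into a finite subfamily, with sum $b^j$, and a remainder $\cl R_j$ of cost less than $2^{-j}\eps$. Then $P(b^j)<c+\eps$, so $(b^j)$ is bounded in the Hilbertian seminorm $\|\cdot\|_2$. As in the proof of Lemma \ref{l_limit}, we can choose $w^j\in\conv\{b^l:l\ge j\}$ such that $\sum_jP(|w^{j+1}-w^j|)<\eps$.

Consider the family consisting of $w^1$, the elements $|w^{j+1}-w^j|$, and the members of all the $\cl R_j$. Its cost is at most $c+3\eps$, and we claim that it covers $E$. Let $(\sigma,t)\in E_j$, and let $\rho$ be the sum of the numbers $\sigma(\bar a)$ over the members $a$ of all the remainders. For every $l\ge j$ we have $(\sigma,t)\in E_l$, and so $t\le\sigma(\bar b^l)+\rho$. Therefore $t\le\sigma(\bar w^j)+\rho$. The claim follows, since $w^j\le w^1+\sum_{l<j}|w^{l+1}-w^l|$. Thus $c_\kappa(E)=c$.
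\end{proof}

\begin{theorem}\label{th_borel}
\begin{itemize}
\item[(i)] Let $T$ be an analytic positive contraction and let $\eps>0$. There exist $a_i\in\cl M_i$, each the limit of a bounded increasing sequence in $(\cl A_i)_+$, such that
\[
T\le\sum_ia_i\quad\text{and}\quad\sum_i\phi_i(a_i)\le\alpha(T)+\eps.
\]
\item[(ii)] Let $T\in\widehat{\cl M}_+$ be the limit of an increasing sequence of positive multiples of analytic contractions. Then the minimum in \eqref{eq_min} is attained at potentials $a_i$ that are limits of increasing sequences in $\Bor(\cl A_i)_+$.
\item[(iii)] An analytic positive contraction $T$ satisfies $\alpha(T)=0$ if and only if $T\le p_1\vee\dots\vee p_n$ for some projections $p_i\in\Bor(\cl A_i)$ with $\phi_i(p_i)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Fix $R>0$ and a compact set $L\subseteq E_T$. Let $L'$ be the closed convex hull of $L\cup(K\times\{0\})$. Each point of $L'$ is the barycentre of a Radon probability measure on this compact union, so Definition \ref{d_an} (ii) gives $L'\subseteq E_T$. Let $Y=\{a\in V:0\le a_i\le R\text{ for all }i\}$. By the minimax theorem and \eqref{eq_pen},
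\[
\inf_{a\in Y}\ \max_{(\sigma,t)\in L'}\Big(t+\sum_i(\phi_i-\sigma_i)(a_i)\Big)=\max_{(\sigma,t)\in L'}\big(t-R\,d(\bsig,\bphi)\big)\le\alpha(T)+\delta(R).
\]
Hence there are $a\in Y$ and $\lambda\in\bb R$ such that $t\le\lambda+\sigma(\bar a)$ on $L'$ and $\lambda+\sum_i\phi_i(a_i)\le\alpha(T)+2\delta(R)$.

Since $K\times\{0\}\subseteq L'$, we have $\lambda+\bar a\ge0$. Remark \ref{r_basic} (ii) gives $a'\in V_+$, with $a_i'=a_i+\lambda_i$, which by itself covers $L$ and satisfies $\sum_i\phi_i(a_i')\le\alpha(T)+2\delta(R)\le3$. The spectrum of $a_i'$ has diameter at most $R$, so $\|a_i'\|\le R+3$. Therefore
\[
c_\kappa(L)\le\alpha(T)+2\delta(R)+\kappa\sqrt n\,(R+3).
\]
By Lemma \ref{l_cap} and Choquet's theorem, the same bound holds for $c_\kappa(E_T)$. Choosing first $R$ and then $\kappa$, we obtain a cover $(a^k)$ of $E_T$ of cost at most $\alpha(T)+\eps/2$.

Let $s_i^N=\sum_{k\le N}a_i^k$ and choose $m\ge2/\eps$. Lemma \ref{l_trunc}, applied to $x_N=\sum_is_i^N$, gives
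\[
T\le\frac1m+[T]_m\le\frac1m+\sum_i\sup_N\,[s_i^N]_m.
\]
Take $a_i=\frac1{nm}+\sup_N[s_i^N]_m$. These elements have the required properties, because $[s_i^N]_m\le s_i^N$.

(ii) The case $\alpha(T)=\infty$ is trivial. Otherwise, by (i) and homogeneity, Lemma \ref{l_limit} applies with $\cl N_i=\Bor(\cl A_i)$ and $c=\alpha(T)$.

(iii) Sufficiency is clear. For necessity, use the potentials from (ii) in the proof of Corollary \ref{c_null}. The projection $p_i$ constructed there is the range projection of $x=\sum_k2^{-k}(1+\|b_{i,k}\|)^{-1}b_{i,k}$. It is the limit of the increasing sequence $(x^{1/m})_m$, and so it lies in $\Bor(\cl A_i)$.
\end{proof}

\begin{remark}
{\bf (i)} For $\cl A_i=C(X_i)$, with $X_i$ compact and metrisable, part (ii) recovers Kellerer's duality, with attainment, for Borel functions with values in $[0,\infty]$. Part (iii) recovers Arveson's Null Set Theorem for Borel sets.

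{\bf (ii)} Condition (ii) of Definition \ref{d_an} cannot be omitted. Let $\cl A_1=C[0,1]$ with Lebesgue measure, let $\cl A_2=\bb C$, and let $T$ be the projection given by $\sigma(T)=\sum_x\sigma(\{x\})$. This is a Borel function of $\sigma$, and $\alpha(T)=0$. However, testing against point masses shows that every pair of Borel potentials has price at least $1$.
\end{remark}

\section{The projective coupling capacity}\label{s_gamma}

In this section $n=2$, and we write $\phi=\phi_1$ and $\psi=\phi_2$. The value of $\gamma$ at a positive contraction depends only on its range projection, so we consider a projection $E\in\cl M$. For invertible $g\in\cl M_1$ and $h\in\cl M_2$, let $E^{g,h}$ be the range projection of $ghE$, and set
\[
\alpha^{\rm sc}(E)=\sup_{g,h}\alpha(E^{g,h}).
\]

\begin{lemma}\label{l_weak}
If $\phi$ and $\psi$ are tracial, then $\alpha^{\rm sc}(E)\le\gamma(E)$.
\end{lemma}

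\begin{proof}
Let $p\in\cl M_1$ and $q\in\cl M_2$ be projections with $Ep^\perp q^\perp=0$. Let $e$ and $f$ be the range projections of $(g^*)^{-1}p^\perp$ and $(h^*)^{-1}q^\perp$. They are Murray-von Neumann equivalent to $p^\perp$ and $q^\perp$, respectively. Moreover, $g^*e=p^\perp g^*e$ and $h^*f=q^\perp h^*f$. Thus $E(gh)^*ef=0$, that is, $E^{g,h}ef=0$. It follows that $\alpha(E^{g,h})\le\phi(e^\perp)+\psi(f^\perp)=\phi(p)+\psi(q)$.
\end{proof}

For tracial $\phi$ and $\psi$, the support projections $s_i$ are central in $\cl M_i$. The algebras $\cl Z_i=s_i\cl M_i$ are finite, with faithful normal traces $\phi$ and $\psi$. We regard $L^1(\cl Z_i)$ as a subspace of the $*$-algebra of operators affiliated with $\cl Z_i$ (see \cite[Section IX.2]{tak}).

\begin{lemma}\label{l_scale}
Let $\phi$ and $\psi$ be tracial, and let $\omega\in\cl C^*_+$ have support projection $F$. There exist projections $e\in\cl Z_1$ and $f\in\cl Z_2$ such that
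\[
\omega(ef)=0\quad\text{and}\quad2-\phi(e)-\psi(f)\le\alpha^{\rm sc}(F).
\]
\end{lemma}

\begin{proof}
In formulas inside $\cl Z_i$, scalars stand for multiples of its unit $s_i$. Define positive linear maps $\Phi:\cl Z_2\to L^1(\cl Z_1)$ and $\Psi:\cl Z_1\to L^1(\cl Z_2)$ by
\[
\omega(xy)=\phi(x\Phi(y))=\psi(\Psi(x)y),\qquad x\in\cl Z_1,\ y\in\cl Z_2.
\]
For $t>0$ and a positive contraction $x\in\cl Z_1$, set
\[
W_t(x)=(t+\Psi(x))^{-1},\qquad G_t(x)=(1+\Phi(W_t(x)))^{-1}.
\]
Inversion reverses order, so the positive contraction $G_t(x)$ increases with both $t$ and $x$. By normality, $\Phi$ and $\Psi$ take bounded monotone sequences to $L^1$-convergent ones, with the corresponding limits. The resolvent identity gives $\|(t+a)^{-1}-(t+b)^{-1}\|_1\le t^{-2}\|a-b\|_1$ for positive $a,b\in L^1$. Hence $x_k\downarrow x$ implies $W_t(x_k)\uparrow W_t(x)$ and $G_t(x_k)\downarrow G_t(x)$. It follows that the iterates $G_t^k(1)$ decrease to a fixed point $x_t$ of $G_t$, and that $x_t$ increases with $t$. With $v_t=W_t(x_t)$, we have
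\begin{equation}\label{eq_fix}
x_t=(1+\Phi(v_t))^{-1},\qquad v_t=(t+\Psi(x_t))^{-1}.
\end{equation}

Let $c_t=x_t^{1/2}v_t^{1/2}$ and $\tau_t=\omega(c_t\cdot c_t)$. By \eqref{eq_fix}, the marginals of $\tau_t$ have densities
\[
x_t^{1/2}\Phi(v_t)x_t^{1/2}=1-x_t\quad\text{and}\quad v_t^{1/2}\Psi(x_t)v_t^{1/2}=1-tv_t
\]
with respect to $\phi$ and $\psi$. Thus $\tau_t$ has mass $1-\phi(x_t)$ and, by Remark \ref{r_basic} (i), it is dominated by a coupling. For $\eps>0$, put $g=x_t^{1/2}+\eps1_{\cl M}$ and $h=v_t^{1/2}+\eps1_{\cl M}$. The functional $\omega(gh\cdot gh)$ vanishes on $1_{\cl M}-F^{g,h}$, and it converges to $\tau_t$ in norm as $\eps\to0$. Therefore $\alpha(F^{g,h})\ge\tau_t(F^{g,h})\to1-\phi(x_t)$. Setting $x=\inf_tx_t$ and letting $t\to0$, we conclude that
\begin{equation}\label{eq_mass}
1-\phi(x)\le\alpha^{\rm sc}(F).
\end{equation}

Let $e$ and $q$ be the support projections of $x$ and $\Psi(x)$, and let $f=s_2-q$. Then $\phi(x\Phi(f))=\psi(\Psi(x)f)=0$. By faithfulness $e\Phi(f)=0$, and so $\omega(ef)=0$.

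Since $x\le x_t$, the first identity in \eqref{eq_fix} shows that $w=(1+\Phi(v_t))^{1/2}x^{1/2}$ satisfies $ww^*\le1$. As $w=we$, it follows that $w^*w\le e$. Taking traces, we get
\[
\psi(\Psi(x)v_t)=\phi(x\Phi(v_t))\le\phi(e)-\phi(x).
\]
Fix $r>0$. For $t\le r$ we have $v_t\ge W_r(x_t)$, and $W_r(x_t)\uparrow W_r(x)$ as $t\downarrow0$. Hence
\[
\psi\big(\Psi(x)(r+\Psi(x))^{-1}\big)\le\phi(e)-\phi(x).
\]
Letting $r\to0$ gives $\psi(q)\le\phi(e)-\phi(x)$. Thus
\[
2-\phi(e)-\psi(f)=1-\phi(e)+\psi(q)\le1-\phi(x),
\]
and \eqref{eq_mass} completes the proof.
\end{proof}

The projection $E$ need not be the support of a single functional. To handle this, we use the lattice structure of the extremal pairs, which is familiar in finite dimensions (see \cite{fsg}).

\begin{theorem}\label{th_gamma}
The following are equivalent:
\begin{itemize}
\item[(i)] $\phi$ and $\psi$ are tracial;
\item[(ii)] $\gamma(E)=\sup_{g,h}\alpha(E^{g,h})$ for every projection $E\in\cl M$.
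\end{itemize}
If these conditions hold, then the infimum defining $\gamma(E)$ is attained.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $\Omega$ be the cone of positive functionals on $\cl C$ supported under $E$. For $\omega\in\Omega$ with support $F$, let $\cl L(\omega)$ be the set of pairs of projections $(e,f)\in\cl Z_1\times\cl Z_2$ with $\omega(ef)=0$, or equivalently $Fef=0$. By Lemma \ref{l_weak}, every such pair satisfies $\alpha^{\rm sc}(F)\le2-\phi(e)-\psi(f)$. Lemma \ref{l_scale} now shows that $\phi(e)+\psi(f)$ attains a maximum $m(\omega)$ on $\cl L(\omega)$, and that
\[
m(\omega)=2-\alpha^{\rm sc}(F)\ge2-\alpha^{\rm sc}(E).
\]

If $(e,f)$ and $(e',f')$ belong to $\cl L(\omega)$, then so do $(e\vee e',f\wedge f')$ and $(e\wedge e',f\vee f')$. A trace satisfies $\phi(e\vee e')+\phi(e\wedge e')=\phi(e)+\phi(e')$. Hence the set of maximisers is closed under both operations. It is also closed under strong limits. There is therefore a maximiser $(e_\omega,f_\omega)$ such that $e\le e_\omega$ and $f\ge f_\omega$ for every maximiser $(e,f)$. By faithfulness, it is the only maximiser with $\phi(e)\ge\phi(e_\omega)$.

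For every sequence $(\omega_k)$ in $\Omega$, a convergent sum $\omega$ of strictly positive multiples of the $\omega_k$ satisfies $\cl L(\omega)\subseteq\bigcap_k\cl L(\omega_k)$. Consequently, $m$ attains its infimum on $\Omega$. Let $\Omega_0$ be the set on which it does so. For $\omega\in\Omega$ and $\omega'\in\Omega_0$, we have $\omega+\omega'\in\Omega_0$, and every maximiser for $\omega+\omega'$ is a maximiser for $\omega'$. The same summation argument thus shows that $\omega\mapsto\phi(e_\omega)$ attains its infimum on $\Omega_0$, say at $\omega_0$. Write $(e,f)=(e_{\omega_0},f_{\omega_0})$.

For any $\omega\in\Omega$, the pair $(e_{\omega+\omega_0},f_{\omega+\omega_0})$ is a maximiser for $\omega_0$, and $\phi(e_{\omega+\omega_0})\ge\phi(e)$. It therefore equals $(e,f)$. Hence $\omega(ef)=0$ for all $\omega\in\Omega$, which means that $Eef=0$. The projections $p=1_{\cl M}-e$ and $q=1_{\cl M}-f$ satisfy $E\le p\vee q$ and
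\[
\phi(p)+\psi(q)=2-m(\omega_0)\le\alpha^{\rm sc}(E).
\]
Together with Lemma \ref{l_weak}, this proves (ii) and the last assertion.

(ii)$\Rightarrow$(i) Suppose, say, that $\phi$ is not tracial. Then there are a projection $e$ and a unitary $u$ in $\cl M_1$ with $\phi(e)<\phi(ueu^*)$. For $E=e$ we obtain $\gamma(E)\le\phi(e)<\phi(ueu^*)=\alpha(E^{u,1})$.
\end{proof}

If $\cl A_1$ and $\cl A_2$ are abelian, then $E^{g,h}=E$. In this case $\alpha(E)=\beta(E)=\gamma(E)$ for every projection $E$ in the bidual.

\section{The matrix case}\label{s_matrix}

We conclude by showing that the estimates of Section \ref{s_dual} cannot be improved. Throughout, $n=2$ and $(e_j)$ is the standard basis of $\bb C^m$.

\begin{proposition}
Let $\cl A_1=\cl A_2=M_2$. For every $t\in(0,1]$, equality holds in Corollary \ref{c_cont} for some $T$, $\bphi$ and $\bpsi$ with $d(\bphi,\bpsi)=t$. For every $R>0$, there are $T$ and $\bphi$ with $\beta_R(T)=\alpha(T)+\delta(R)$.
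\end{proposition}

\begin{proof}
Let $\eta=\sqrt{1-t}\,e_1\otimes e_1$ and $\xi=\eta+\sqrt t\,e_2\otimes e_2$, and let $\sigma$ be the vector state of $\xi$. Let $\phi_1$ be the vector state of $e_1$, let $\phi_2=\sigma_2$, and put $\bpsi=\bsig$. Then $d(\bphi,\bpsi)=t$. Since $\phi_1$ is pure, the only coupling of $\bphi$ is the product state. Its density with respect to ${\rm Tr}$ is $\eta\eta^*+t\zeta\zeta^*$, where $\zeta=e_1\otimes e_2$.

As $\langle\eta,\xi\rangle=\|\eta\|^2=1-t$, the computation in Lemma \ref{l_round} shows that the positive eigenvalue of $\xi\xi^*-\eta\eta^*$ is $\theta(t)$. Let $T$ be the corresponding eigenprojection. Then $T\zeta=0$, and so
\[
\alpha_{\bpsi}(T)\ge\sigma(T)=\alpha_{\bphi}(T)+\theta(t).
\]
This proves the first claim. By \eqref{eq_betaR}, we also have $\beta_R(T)\ge\alpha_{\bphi}(T)+\theta(t)-Rt$. The second claim follows by taking $t$ to be the maximiser in \eqref{eq_delta}.
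\end{proof}

\begin{example}\label{e_trace}
Let $\cl A_1=\cl A_2=M_m$, where $m\ge2$, with normalised traces. Let $\xi=\sum_j\lambda_je_j\otimes e_j$ be a unit vector with all $\lambda_j>0$, and put $E=\xi\xi^*$ and $\Lambda=\sum_j\lambda_j$. The vector $\zeta=m^{-1/2}\sum_je_j\otimes e_j$ defines a coupling whose value at $E$ is $\Lambda^2/m$. On the other hand, for $\eta=\sum_{j,k}\eta_{jk}e_j\otimes e_k$ we have $|\langle\eta,\xi\rangle|^2\le\Lambda\sum_j\lambda_j|\eta_{jj}|^2$. Thus $E\le a\otimes1+1\otimes a$ for $a=\frac\Lambda2{\rm diag}(\lambda_j)$. Hence
\[
\alpha(E)=\Lambda^2/m,
\]
as was shown for $m=2$ in \cite[Proposition 3.5]{stt}.

{\bf (i)} A local scaling takes $\xi$ to $\zeta$, so $\gamma(E)=1$ by Theorem \ref{th_gamma}. However, $\alpha(E)\to1/m$ as $\lambda_1\to1$. Thus Corollary \ref{c_null} cannot be strengthened to a bound on $\gamma$ by a universal function of $\alpha$ that tends to zero at the origin.

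{\bf (ii)} If $(a,b)$ is any optimal pair of potentials, then the positive operator $a\otimes1+1\otimes b-E$ has expectation zero at $\zeta$, and so annihilates $\zeta$. Comparing coefficients of $e_1\otimes e_1$ gives $a_{11}+b_{11}=\Lambda\lambda_1$. Let $E_m$ be the projection obtained for $\lambda_1=1/\sqrt2$ and $\lambda_2=\dots=\lambda_m$. Its optimal potentials satisfy
\[
\|a\|+\|b\|\ge\tfrac12(1+\sqrt{m-1}).
\]
Now let $\cl A_1=\cl A_2$ be the unitisation of the $c_0$-sum of the algebras $M_m$, $m\ge2$, with the faithful trace $\sum_m2^{1-m}\tr_m$. Let $T=\sum_mE_m$, where $E_m$ lies in the block $M_m\otimes M_m$. Then $\alpha(T)=\sum_m2^{1-m}\alpha(E_m)$, so bounded optimal potentials for $T$ would be optimal in every block. The displayed estimate rules this out. Unbounded potentials are therefore necessary in Theorems \ref{th_att} and \ref{th_borel} (ii), even for a Borel projection and faithful traces.
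\end{example}

\end{document}
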